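\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Cok}{\operatorname{Cok}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\free}{\operatorname{\mathsf{free}}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Mor}{\mathsf{Mor}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\bb}{\mathrm{b}}
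\newcommand{\step}[1]{\par\smallskip\noindent Step #1.}

\title{Tilting and Morita theory for $Q$-shaped homotopy categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iyama, Kato and Miyachi identified the homotopy category of $N$-complexes over any additive category $\B$ with a homotopy category of ordinary complexes. We replace $N$-complexes by diagrams of an arbitrary self-injective shape $Q$ over a principal ideal domain $k$. First, two shapes have naturally equivalent homotopy categories for all $\B$ if and only if their dg stable categories over $k$ are quasi-equivalent, if and only if they are stably equivalent of Morita type. Second, $Q$-diagrams can be replaced by ordinary complexes over a finite category, for all $\B$, if and only if the stable category of $Q$-lattices has a tilting family. Finally, these equivalences pass to the derived categories of all abelian categories and all idempotent complete exact categories.
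\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Let $\B$ be an additive category. Iyama, Kato and Miyachi \cite[Theorem 6.8]{IKM1} constructed triangle equivalences
\begin{equation}\label{ikm}
\K^\sharp_N(\B)\simeq\K^\sharp(\Mor^{\mathrm{sm}}_{N-1}(\B))\qquad(\sharp=\text{nothing},-,+,\bb)
\end{equation}
between the homotopy category of $N$-complexes and that of ordinary complexes of chains of split monomorphisms. Their proof compares two $2N$-gons of recollements. See \cite{BHN} for the case of projective modules and \cite{IKM2} for derived categories. An $N$-complex is a functor on a certain self-injective category, and Holm and J{\o}rgensen \cite{HJ} developed homological algebra for functors on general categories of this kind. This article determines for which of them \eqref{ikm} has an analogue.

Throughout, $k$ is a principal ideal domain, for instance $\mathbb Z$ or a field. Categories and functors are $k$-linear, and $(-)^*=\Hom_k(-,k)$. A small category $R$ is \emph{locally bounded} if each $R(r,s)$ is free of finite rank and, for each $r$, we have $R(r,s)=0=R(s,r)$ for almost all $s$. It is \emph{finite} if moreover it has finitely many objects. The next definition is the setting of \cite{HJ}, with nilpotence required only locally.

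\begin{defn}
A \emph{shape} is a locally bounded category $Q$ with an ideal $\rr$ and an automorphism $\nu$ such that
\begin{enumerate}
\item[(a)] $Q(q,q)=k\oplus\rr(q,q)$, and $Q(p,q)=\rr(p,q)$ for $p\neq q$;
\item[(b)] for each $q$ there is $n$ with $\rr^n(q,-)=0=\rr^n(-,q)$;
\item[(c)] there is a bifunctorial isomorphism $Q(p,q)^*\simeq Q(q,\nu p)$.
\end{enumerate}
\end{defn}

The functors $Q\to\B$ form a Frobenius category, whose stable category is the \emph{$Q$-shaped homotopy category} $\K_Q(\B)$. For module categories it was introduced by Slaftsos and Vit\'oria \cite{SV}; see also \cite{Od}. The equivalences known so far for general shapes concern its quotient $\D_Q(A)$, the $Q$-shaped derived category of an algebra $A$. Gratz, Holm, J{\o}rgensen and Stevenson \cite{GHJS} proved $\D_Q(A)\simeq\D(\Gamma\otimes A)$ for the shapes arising from Yamaura's tilting theorem \cite{Ya}. Jasso \cite{Ja} extended this to other tilting objects. He also showed, for $k$ hereditary noetherian and $A$ flat, that a dg equivalence $\D_Q(k)\simeq\D_{Q'}(k)$ gives $\D_Q(A)\simeq\D_{Q'}(A)$. These proofs use compact generators. Such generators are not available in $\K_Q(\B)$, since $\B$ need not even have countable coproducts.

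In Section \ref{s1}, we set up the categories $\K^\sharp_Q(\B)$ and a dg enhancement $\cS_Q$ of the stable category $\K^\bb_Q(k)$ of $Q$-lattices. In Section \ref{s2}, we show that full faithfulness of a functor given by a bimodule can be tested on lattices. In Section \ref{s3}, we construct bimodules from quasi-equivalences. In Section \ref{s4}, we combine these results to compare two shapes.

\begin{thm}[Theorem \ref{morita}]
For shapes $Q$ and $Q'$, the following are equivalent.
\begin{enumerate}
\item The dg categories $\cS_Q$ and $\cS_{Q'}$ are quasi-equivalent.
\item $Q$ and $Q'$ are stably equivalent of Morita type.
\item There are triangle equivalences $\K_Q(\B)\simeq\K_{Q'}(\B)$ for all additive categories $\B$, natural in $\B$.
\end{enumerate}
\end{thm}

In Section \ref{s5}, we prove the main result. For a finite category $\Gamma$, let $\Fr_\Gamma(\B)$ be the category of functors $\Gamma\to\B$ of the form $\bigoplus_r\Gamma(r,-)\otimes B_r$.

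\begin{thm}[Theorem \ref{main}]
For a shape $Q$ and a finite category $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\K^\bb_Q(k)$ has a tilting family of type $\Gamma$.
\item For every additive category $\B$ and $\sharp=\text{nothing},-,+,\bb$, there is a triangle equivalence
\[\K^\sharp_Q(\B)\simeq\K^\sharp(\Fr_\Gamma(\B)).\]
\end{enumerate}
\end{thm}

Over a field, (1) holds for some $\Gamma$ exactly when the stable module category of $Q$ has a tilting object. The equivalence \eqref{ikm} is the case where $k=\mathbb Z$ and $\Gamma$ is the linear quiver $A_{N-1}$. No homological condition is imposed on $\Gamma$: a finite projective bimodule resolution of $\Gamma$ comes out of the proof. For graded Iwanaga--Gorenstein algebras over a field, finiteness of the global dimension of such endomorphism algebras is due to Kimura, Minamoto and Yamaura \cite{KMY}.

In Section \ref{s6}, we pass to derived categories and lift polygons of recollements from $\K^\bb_Q(k)$ to $\K_Q(\B)$.

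\begin{cor}[Theorem \ref{derived}]
Let $\mathcal E$ be an idempotent complete exact category. In the situations of the two theorems, respectively,
\[\D_Q(\mathcal E)\simeq\D_{Q'}(\mathcal E)\qquad\text{and}\qquad\D_Q(\mathcal E)\simeq\D(\Fun(\Gamma,\mathcal E)).\]
\end{cor}

This contains the theorem of \cite{GHJS}. It also gives $\D_N(\mathcal A)\simeq\D(\Mor_{N-1}(\mathcal A))$ for every abelian category $\mathcal A$, whereas \cite[Corollary 6.12]{IKM1} assumes Ab4 and enough projectives.

One question is left open. We do not know whether a triangle equivalence $\K^\bb_Q(k)\simeq\K^\bb_{Q'}(k)$ can replace the quasi-equivalence in Theorem \ref{morita}. By that theorem, this is the question whether shapes with triangle equivalent stable categories are always stably equivalent of Morita type. No enhancement enters the statement of Theorem \ref{main}.

\section{Shapes and their homotopy categories}\label{s1}

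Let $R$ be locally bounded and $\B$ additive. Objects of $\Fun(R,\B)$ are called \emph{diagrams}. A diagram is \emph{free} if it has the form $\bigoplus_rR(r,-)\otimes B_r$. This sum is finite at each object, so it exists for any family $(B_r)$. We say that $R(r,-)$ \emph{occurs} in it if $B_r\ne0$, and we write $\Fr_R(\B)$ for the full subcategory of free diagrams.

The category $\free k$ of finitely generated free $k$-modules is abbreviated to $k$ when it serves as coefficient category. A \emph{lattice} is a finitely supported diagram in $\free k$. A \emph{disc} is a complex $B\xrightarrow{1}B$. Composition with a functor $\phi:\B\to\B'$ is denoted by $\phi_*$.

Let $Q$ be a shape. We write $\C_Q(\B)$ for $\Fun(Q,\B)$ with the objectwise split short exact sequences as conflations. The following is known in closely related settings \cite{SV,Od}.

\begin{lem}
$\C_Q(\B)$ is a Frobenius category. Its projective objects are the direct summands of free diagrams.
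\end{lem}

\begin{proof}
By Yoneda's lemma, $\bigoplus_qQ(q,-)\otimes B_q$ is projective and $\bigoplus_qQ(-,q)^*\otimes B_q$ is injective. These two classes coincide because $Q(q,-)\simeq Q(-,\nu q)^*$. Consider the canonical morphisms
\begin{equation}\label{std}
\bigoplus_qQ(q,-)\otimes X(q)\longrightarrow X\longrightarrow\bigoplus_qQ(-,q)^*\otimes X(q).
\end{equation}
At an object $p$ they split, with complements $\bigoplus_q\rr(q,p)\otimes X(q)$ and $\bigoplus_q\rr(p,q)^*\otimes X(q)$. So they are a deflation and an inflation.
\end{proof}

\begin{defn}
$\K_Q(\B)$ is the stable category of $\C_Q(\B)$. Its full subcategories $\K_Q^\bb(\B)$, $\K_Q^-(\B)$ and $\K^+_Q(\B)$ consist of the diagrams whose support lies in $Z$, $\bigcup_{n\le0}\nu^nZ$ and $\bigcup_{n\ge0}\nu^nZ$, respectively, for some finite set $Z$ of objects.
\end{defn}

The outer terms of \eqref{std} inherit each of these support conditions from $X$, so the subcategories are triangulated.

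A \emph{complete resolution} of $X$ is a complex $P$ of free diagrams, obtained by splicing conflations, with $X=\Cok(P^{-1}\to P^0)$. Iterating \eqref{std} gives the \emph{standard} one, whose construction commutes with every $\phi_*$. As in any Frobenius category, $P$ is contractible if and only if $X$ is projective, and
\begin{equation}\label{tate}
H^i\Hom(P,Y)=\Hom_{\K_Q(\B)}(X,\Sigma^iY).
\end{equation}
Let $\cS_Q$ be the dg category of acyclic complexes of free lattices. These are split over $k$, and $P\mapsto\Cok(P^{-1}\to P^0)$ is a triangle equivalence $H^0\cS_Q\simeq\K^\bb_Q(k)$; see \cite[4.3]{Ke}.

The lattices $S_q=Q(q,-)/\rr(q,-)$ are the \emph{stalks}. For a lattice $X$, the saturations of the submodules $\rr^nX$ form a finite filtration whose factors are direct sums of stalks. Hence the stalks generate $\K^\bb_Q(k)$ as a triangulated category. The automorphism $\nu$ preserves $\rr$, since $\rr(q,q)$ is the set of nilpotent endomorphisms of $q$.

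Let $\add Q$ be the category of finite formal direct sums of objects of $Q$. It is dual to the category of free lattices by $q\mapsto Q(q,-)$. The inclusion is a diagram $\iota_Q\in\C_Q(\add Q)$. Each $X\in\C_Q(\B)$ extends to a functor $X:\add Q\to\B$, and then $X=X_*\iota_Q$.

Reduction modulo $\rr$ defines functors $\tp_q:\Fr_Q(\B)\to\B$ with $\tp_q(\bigoplus_pQ(p,-)\otimes B_p)=B_q$.

\begin{lem}\label{nak}
The functors
\[\tp=(\tp_q)_q:\Fr_Q(\B)\to\prod_q\B\qquad\text{and}\qquad(S_q)_q:\add Q\to\prod_q\free k\]
are full, and they reflect isomorphisms and contractibility of complexes. Moreover, $\add Q$ is idempotent complete, so finitely generated projective $Q$-modules are free lattices.
\end{lem}

\begin{proof}
Let $\pi$ be either functor. It is clearly full. An endomorphism $\delta$ with $\pi\delta=0$ is a matrix with entries in $\rr$ (tensored with morphisms of $\B$). By (b), the series $\sum_n(-\delta)^n$ is finite in each row and column, so $1+\delta$ is invertible. Thus $\pi$ reflects isomorphisms. If $h$ lifts a contraction of $\pi P$, then $dh+hd$ is a null-homotopic automorphism of $P$, so $P$ is contractible.

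Let $e$ be an idempotent in $\add Q$. Since $k$ is a principal ideal domain, $\pi e$ splits through $\pi A$ for some $A\in\add Q$. Lift the splitting to morphisms $i=ei$ and $p=pe$. Then $pi$ is invertible, and we may assume $pi=1$. The idempotent $e-ip$ is killed by $\pi$, so it is zero.
\end{proof}

\begin{prop}\label{detect}
Let $Q,Q'$ be shapes. A morphism $f$ in $\K_{Q'}(\add Q)$ is invertible if $S_{q*}f$ is invertible in $\K_{Q'}(k)$ for every $q\in Q$.
\end{prop}

\begin{proof}
Let $P$ be a complete resolution of the cone of $f$. Then $S_{q*}P$ is a complete resolution of the cone of $S_{q*}f$, hence contractible. So $S_{q*}\tp_xP=\tp_xS_{q*}P$ is contractible for all $q\in Q$ and $x\in Q'$. By Lemma \ref{nak}, each $\tp_xP$ is contractible. By the same lemma, so is $P$.
\end{proof}

\begin{lem}\label{minimal}
Let $X\in\C_Q(k)$. The standard resolution of $X$ is homotopy equivalent to a quotient complex $P$ of free diagrams with the following property: if $Q(x,-)$ occurs in $P^{-i}$, then $\Hom_{\K_Q(k)}(X,\Sigma^jS_x)\neq0$ for $j=i$ or $j=i+1$.
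\end{lem}

\begin{proof}
Let $P_0$ be the standard resolution. The complex $\Hom(P_0,S_x)=(\tp_xP_0)^*$ is the direct sum of the inclusions of its $j$-coboundaries into its $j$-cocycles, placed in degrees $j-1,j$. Such a summand is a disc when $H^j=0$. Collect these discs for all $x$. By \eqref{tate} we get $\tp P_0=\overline C\oplus\overline P$, where $\overline C$ is a sum of discs and $\overline P$ has the required property.

Let $C$ be the sum of discs on free diagrams with $\tp C=\overline C$. Since $\tp$ is full, the inclusion of $\overline C$ lifts to a chain map $C\to P_0$. Lifting also the inclusion of each $\overline P^i$, we see by Lemma \ref{nak} that this map is degreewise split with free cokernel. Take $P=P_0/C$.
\end{proof}

\section{Kernels and adjoint functors}\label{s2}

\begin{defn}
Let $R$ be locally bounded. A \emph{kernel} from $Q$ to $R$ is a diagram $M\in\Fun(R,\add Q)$. It defines functors
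\[F_M:\C_Q(\B)\to\Fun(R,\B),\qquad X\mapsto X_*M.\]
Put $M[q]=F_M(Q(q,-))$, so that $M[q](r)=\Hom_{\add Q}(q,M(r))$. We call $M$ \emph{admissible} if each $M[q]$ is a finitely generated projective $R$-module.
\end{defn}

In the language of modules, an admissible kernel is a bimodule that is projective on both sides, and $F_M=M\otimes_Q-$.

In the rest of this section $\B$ is idempotent complete. For a finitely generated projective $R$-module $P$ and $Y\in\Fun(R,\B)$, define $\hom_R(P,Y)\in\B$ by additivity from $\hom_R(R(r,-),Y)=Y(r)$. This object represents the functor $B\mapsto\Hom(P\otimes B,Y)$.

\begin{lem}\label{adj}
For admissible $M$, the functor $F=F_M$ has a right adjoint $G$ given by $G(Y)(q)=\hom_R(M[q],Y)$. The functors $F$ and $G$, the unit $\eta$ and the counit $\varepsilon$ commute with every $\phi_*$. Both $F$ and $G$ preserve finiteness of support.
\end{lem}

\begin{proof}
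For $A\in\add Q$, a morphism $X(A)\to B$ is the same as a family of morphisms $\Hom(q,A)\otimes X(q)\to B$ compatible with the morphisms of $Q$. Taking $A=M(r)$, we see that a morphism $FX\to Y$ is a compatible family $M[q]\otimes X(q)\to Y$, that is, a morphism $X\to GY$. All these constructions use only finite sums and splittings of idempotents, so they commute with $\phi_*$.

The diagram $FX$ is a quotient of $\bigoplus_qM[q]\otimes X(q)$. The object $G(Y)(q)$ is zero unless the supports of $M[q]$ and $Y$ meet, and each $r$ lies in the support of only finitely many $M[q]$. This gives the last assertion.
\end{proof}

Let $Q_2$ be the shape whose diagrams are ordinary complexes. We use two situations.
\begin{enumerate}
\item[(S)] $R=Q'$ is a shape and $M$ is admissible. Put $\mathcal D(\B)=\K_{Q'}(\B)$.
\item[(T)] $R=\Gamma\otimes Q_2$ with $\Gamma$ finite, so that $R$-diagrams are complexes of $\Gamma$-diagrams. The kernel is a complex $L$ over $\Fr_\Gamma(\add Q)$ such that each $L[q]$ is bounded and contractible. Then $L[q]$ is a finite sum of discs on projective $\Gamma$-modules, so $L$ is admissible. Give complexes of $\Gamma$-diagrams the degreewise split exact structure, and put $\mathcal D(\B)=\K(\Fun(\Gamma,\B))$.
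\end{enumerate}
In both cases $F$ and $G$ are exact. An adjoint pair of exact functors between Frobenius categories preserves projective objects and induces an adjoint pair of triangle functors \cite[Proposition 7.4]{IKM1}. So we obtain such a pair $F:\K_Q(\B)\rightleftarrows\mathcal D(\B):G$.

\begin{prop}\label{ff}
In situation \textup{(S)} or \textup{(T)}, suppose that $F$ is fully faithful on $\K^\bb_Q(k)$. Then $F:\K_Q(\B)\to\mathcal D(\B)$ is fully faithful for every idempotent complete $\B$.
\end{prop}

\begin{proof}
By Lemma \ref{adj}, $\eta_{S_q}:S_q\to GFS_q$ is a morphism in $\K^\bb_Q(k)$. By assumption $\Hom(W,\eta_{S_q})$ is bijective for every lattice $W$, so $\eta_{S_q}$ is invertible. Since $\eta_{S_q}=S_{q*}\eta_{\iota_Q}$, Proposition \ref{detect} shows that $\eta_{\iota_Q}$ is invertible. Hence $\eta_X=X_*\eta_{\iota_Q}$ is invertible for every $X$.
\end{proof}

Following Brou\'e \cite{Br}, we call shapes $Q$ and $Q'$ \emph{stably equivalent of Morita type} if there are admissible kernels $M$ from $Q$ to $Q'$ and $M'$ from $Q'$ to $Q$ with
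\[F_{M'}(M)\simeq\iota_Q\ \text{ in }\K_Q(\add Q),\qquad F_M(M')\simeq\iota_{Q'}\ \text{ in }\K_{Q'}(\add Q').\]
For finite dimensional algebras the next statement is a theorem of Rickard \cite{Ri}; see also \cite{Da}.

\begin{cor}\label{rickard}
In situation \textup{(S)}, suppose that $F:\K^\bb_Q(k)\to\K^\bb_{Q'}(k)$ is an equivalence. Then $M$ and $M'=G(\iota_{Q'})$ give a stable equivalence of Morita type.
\end{cor}

\begin{proof}
We have $G=F_{M'}$ by Lemma \ref{adj}. The kernel $M'$ is admissible because $G$ preserves projective objects and finite supports. The unit at $\iota_Q$ is invertible by Proposition \ref{ff}. The counit is invertible at every stalk, because $G$ restricts to a right adjoint of the given equivalence. By Proposition \ref{detect} it is invertible at $\iota_{Q'}$.
\end{proof}

\section{Constructions of kernels}\label{s3}

We encode kernels by the twisting cochains of Koszul duality, because these can be carried across a quasi-equivalence.

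\begin{defn}
A \emph{$Q$-family} in a dg category $\cC$ consists of objects $C_q$ $(q\in Q)$ and a matrix $\xi$ with entries $\xi_{qp}\in\cC(C_p,C_q)^1\otimes\rr(p,q)$ such that $d\xi+\xi^2=0$.
\end{defn}

We write $\cC^{\mathrm{tw}}$ for the dg category of finite one-sided twisted complexes over $\cC$ \cite{BK}. A quasi-equivalence $\cC\to\cC'$ induces a quasi-equivalence $\cC^{\mathrm{tw}}\to\cC'^{\mathrm{tw}}$. For a dg category of complexes that is closed under shifts and cones, totalization is a quasi-equivalence $\cC^{\mathrm{tw}}\to\cC$.

A $Q$-family and a lattice $X$ give a twisted complex
\begin{equation}\label{theta}
\Theta(X)=\Bigl(\bigoplus_qC_q\otimes X(q),\ (1\otimes X)(\xi)\Bigr),
\end{equation}
functorially in $X$. It is one-sided for bases adapted to the filtration of $X$ from Section \ref{s1}.

Let $\Lambda$ be locally bounded, and let $\cS'$ be a dg category of complexes of free $\Lambda$-lattices, full in the dg category of all such complexes and closed under shifts and cones. For a family of objects $L_q\in\cS'$ we consider the condition
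\begin{enumerate}
\item[(LF)] for all $i\in\mathbb Z$ and $r\in\Lambda$, the module $\Lambda(r,-)$ occurs in $L^i_q$ for only finitely many $q$.
\end{enumerate}

\begin{prop}\label{kernel}
Suppose that $\cS_Q$ and $\cS'$ are quasi-equivalent. Then there is a triangle equivalence $E:\K^\bb_Q(k)\to H^0\cS'$ with the following property. For any objects $L_q\simeq E(S_q)$ satisfying \textup{(LF)}, there is a complex $L$ over $\Fr_\Lambda(\add Q)$ such that
\[L^i=\bigoplus_qL_q^i\otimes q,\qquad S_{q*}L=L_q,\]
and $X_*L\simeq E(X)$ functorially in the lattice $X$.
\end{prop}

\begin{proof}
Choose quasi-equivalences $\pi:\cC\to\cS_Q$ and $\pi':\cC\to\cS'$ as in Lemma \ref{roof}. Put $E=H^0\pi'\circ(H^0\pi)^{-1}$, identifying $H^0\cS_Q$ with $\K^\bb_Q(k)$.

Let $U$ be the standard resolution of $\iota_Q$. Then $U_q=S_{q*}U$ is the standard resolution of $S_q$, so it belongs to $\cS_Q$, and $U^i=\bigoplus_qU_q^i\otimes q$. By (a), the differential of $U$ is $\sum_qd_{U_q}\otimes1+\xi$, where $\xi$ has entries in $\rr$. The equation $d_U^2=0$ says that $(U_q,\xi)$ is a $Q$-family in $\cS_Q$.

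By Lemma \ref{roof} there are $C_q\in\cC$ with $\pi C_q=U_q$ and $\pi'C_q=L_q$. By Lemma \ref{lift}, $\xi$ lifts to a $Q$-family $(C_q,\tilde\xi)$. By (LF), $L^i=\bigoplus_qL^i_q\otimes q$ is a free $\Lambda$-diagram in $\add Q$. The differential $\sum_qd_{L_q}\otimes1+\pi'\tilde\xi$ makes these diagrams into a complex $L$ with $S_{q*}L=L_q$.

Define $\Theta(X)\in\cC^{\mathrm{tw}}$ by \eqref{theta}, using $\tilde\xi$. The quasi-equivalences $\cC^{\mathrm{tw}}\to\cS_Q$ and $\cC^{\mathrm{tw}}\to\cS'$ that extend $\pi$ and $\pi'$ send $\Theta(X)$ to $X_*U$ and $X_*L$. Since $X_*U$ is a complete resolution of $X$, we get $X_*L\simeq E(X)$, functorially in $X$.
\end{proof}

\section{Triangle equivalences between two shapes}\label{s4}

A family of functors $\Phi_\B:\K_Q(\B)\to\K_{Q'}(\B)$ is \emph{natural in $\B$} if there are isomorphisms $\Phi_{\B'}\phi_*\simeq\phi_*\Phi_\B$, natural in the functor $\phi:\B\to\B'$.

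\begin{thm}\label{morita}
For shapes $Q$ and $Q'$, the following are equivalent.
\begin{enumerate}
\item $\cS_Q$ and $\cS_{Q'}$ are quasi-equivalent.
\item $Q$ and $Q'$ are stably equivalent of Morita type.
\item There are triangle equivalences $\K_Q(\B)\simeq\K_{Q'}(\B)$ for all additive $\B$, natural in $\B$, which restrict to $\K^\bb_Q(\B)\simeq\K^\bb_{Q'}(\B)$.
\item There are equivalences of $k$-linear categories $\K_Q(\B)\simeq\K_{Q'}(\B)$ for all additive $\B$, natural in $\B$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). Take $E$ from Proposition \ref{kernel} with $\cS'=\cS_{Q'}$. Choose $L_q\simeq E(S_q)$ as in Lemma \ref{minimal}. If $Q'(x,-)$ occurs in $L_q^{-i}$, then $\Hom(S_q,E^{-1}\Sigma^jS_x)\neq0$ for $j=i$ or $j=i+1$. So $q$ lies in the support of one of two lattices that depend only on $i$ and $x$. Thus (LF) holds, and we obtain a complex $L$.

For $x\in Q'$, each complex $S_{q*}L(x)=L_q(x)$ is contractible. By Lemma \ref{nak}, $L(x)$ is a contractible complex over the idempotent complete category $\add Q$. Hence $M=\Cok(L^{-1}\to L^0)$ exists in $\C_{Q'}(\add Q)$, and $X_*L$ is a complete resolution of $F_MX$ for every $X$. So $F_M$ induces $E$ on lattices. In particular $M[q]$ is a lattice that is zero in the stable category, and $M$ is admissible. Now apply Corollary \ref{rickard}.

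(2)$\Rightarrow$(3). The functor $F_M$ is exact and preserves finite supports. It sends $\bigoplus_qQ(q,-)\otimes B_q$ to $\bigoplus_qM[q]\otimes B_q$, which is free by Lemma \ref{nak}. So it induces triangle functors, natural in $\B$, and so does $F_{M'}$. We have
\[F_{M'}F_MX=X_*F_{M'}(M)\simeq X_*\iota_Q=X\]
functorially in $X$, and likewise for the other composite.

(3)$\Rightarrow$(4) is trivial.

(4)$\Rightarrow$(1). Let $\Phi$ be the family and put $M=\Phi_{\add Q}(\iota_Q)$. Naturality gives $\Phi_\B X=\Phi_\B(X_*\iota_Q)\simeq F_MX$, functorially in $X$. So the exact functor $F_M$ preserves projective objects and induces a triangle functor isomorphic to $\Phi_\B$. The quasi-inverses are also natural in $\B$, so they come from a kernel $M'$ in the same way.

Let $W$ be a $Q$-lattice and $j\in\mathbb Z$. We have
\[\Hom(F_MW,\Sigma^jS_x)\simeq\Hom(\Sigma^{-j}W,F_{M'}S_x).\]
This vanishes unless $x$ is a summand of $M'(q)$ for some $q$ in the finite support of $\Sigma^{-j}W$. By Lemma \ref{minimal}, $F_MW$ is isomorphic to a lattice in $\K_{Q'}(k)$. By symmetry, $F_M$ gives an equivalence $\K^\bb_Q(k)\simeq\K^\bb_{Q'}(k)$.

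Let $\widetilde{\cS}$ be the dg category of complexes of projective objects of $\C_{Q'}(k)$ that are homotopy equivalent to objects of $\cS_{Q'}$. Applying $F_M$ termwise gives a dg functor $\cS_Q\to\widetilde{\cS}$. It commutes with shifts and is an equivalence on $H^0$, so it is a quasi-equivalence. So is the inclusion $\cS_{Q'}\to\widetilde{\cS}$.
\end{proof}

\section{Triangle equivalence with ordinary complexes}\label{s5}

\begin{defn}
Let $\Gamma$ be a finite category. A \emph{tilting family of type $\Gamma$} is a fully faithful functor $\Gamma^{\mathrm{op}}\to\K^\bb_Q(k)$, $r\mapsto T_r$, such that $\Hom(T_r,\Sigma^iT_s)=0$ for $i\ne0$ and the $T_r$ generate $\K^\bb_Q(k)$ as a triangulated category.
\end{defn}

Over a field, the indecomposable summands of a tilting object form such a family, by Keller's tilting theorem \cite{Ke}.

The next lemma is what allows us to treat unbounded diagrams without infinite sums in $\B$.

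\begin{lem}\label{degrees}
Let $E:\K^\bb_Q(k)\to\K^\bb(\Fr_\Gamma(k))$ be a triangle equivalence, and let $\Omega$ be the set of $q$ with $E(S_q)\not\simeq0$. Then $\Omega$ is a union of finitely many $\nu$-orbits. Moreover, there are complexes $L_q\simeq E(S_q)$ with the following properties.
\begin{enumerate}
\item $L_q=0$ for $q\notin\Omega$.
\item For $q\in\Omega$, both the lowest and the highest degree of $L_{\nu^nq}$ tend to $\pm\infty$ as $n\to\pm\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\K^\bb_Q(k)\ne0$. Put $T=E^{-1}(\bigoplus_r\Gamma(r,-))$. For $X\ne0$ in $\K^\bb_Q(k)$ define
\[t(X)=\max\{i\mid\Hom(T,\Sigma^iX)\ne0\},\qquad b(X)=\min\{i\mid\Hom(\Sigma^iX,T)\neq0\}.\]
Splitting off discs at both ends, we see that $E(X)$ is homotopy equivalent to a complex in degrees $[b(X),t(X)]$ whose terms become free after adding free lattices. In particular $b(X)\le t(X)$. After adding discs, $E(X)$ is represented by a complex of free lattices in degrees $[b(X),t(X)+1]$. Choose the $L_q$ for $q\in\Omega$ in this way.

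It also follows that $X$ is a retract of an iterated extension of objects $\Sigma^{-i}T^{\oplus m}$ with $b(X)\le i\le t(X)$. Hence every triangle autoequivalence $\Phi$ satisfies
\begin{equation}\label{ineq}
t(\Phi X)\le t(X)+t(\Phi T),\qquad b(\Phi X)\ge b(X)+b(\Phi T).
\end{equation}

Consider the autoequivalence $\nu^*X=X\circ\nu$, for which $\nu^*S_q=S_{\nu^{-1}q}$. Let $P\in\cS_Q$ be a complete resolution of $T$. By (c) we have $\nu^*Q(q,-)\simeq Q(-,q)^*$, which gives an isomorphism of complexes
\[\Hom(P,T)^*\simeq\Hom(T,\nu^*P).\]
The terms of $\Hom(P,T)$ are free of finite rank. By \eqref{tate} its cohomology is free and concentrated in degree $0$, so the same holds for its dual. The $j$-th cohomology of the right hand side is the stable group $\Hom(T,\Sigma^{j-1}\nu^*T)$. Thus $\Hom(T,\Sigma^i\nu^*T)\neq0$ exactly for $i=-1$. This means that $t(\nu^*T)=-1$ and $b((\nu^*)^{-1}T)=1$.

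Put $e=t((\nu^*)^{-1}T)$. For $q\in\Omega$, \eqref{ineq} gives
\[t(S_q)+1\le t(S_{\nu q})\le t(S_q)+e,\qquad b(S_{\nu q})\ge b(S_q)+1.\]
These inequalities imply (2). They also show that each orbit in $\Omega$ contains some $q$ with $0\le t(S_q)<e$. For such $q$, the module $Q(q,-)$ occurs in one of $P^0,\dots,P^{1-e}$, by \eqref{tate}. So there are only finitely many orbits.
\end{proof}

\begin{thm}\label{main}
For a shape $Q$ and a finite category $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\K^\bb_Q(k)$ has a tilting family of type $\Gamma$.
\item For every additive category $\B$ and $\sharp=\text{nothing},-,+,\bb$, there is a triangle equivalence $\K^\sharp_Q(\B)\simeq\K^\sharp(\Fr_\Gamma(\B))$.
\end{enumerate}
In this case the equivalences can be chosen to come from a single kernel, and $\Gamma$ has a finite resolution by finitely generated projective bimodules.
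\end{thm}

\begin{proof}
Taking $\B=\free k$ and $\sharp=\bb$ shows that (2) implies (1). Assume (1). In Steps 2--5 the category $\B$ is idempotent complete.

\step{1} \emph{The kernel.}
Let $\mathcal T\subset\cS_Q$ be the dg category formed by complete resolutions of the $T_r$. Let $\cS'$ be the dg category of bounded complexes over $\Fr_\Gamma(k)$. The cohomology of $\mathcal T$ is $\Gamma^{\mathrm{op}}$, in degree $0$. As in \cite{Ke}, we get quasi-equivalences
\[\cS_Q\longleftarrow\mathcal T^{\mathrm{tw}}\longleftarrow(\tau_{\le0}\mathcal T)^{\mathrm{tw}}\longrightarrow(\Gamma^{\mathrm{op}})^{\mathrm{tw}}\longrightarrow\cS'.\]
Take $E$ from Proposition \ref{kernel} and $L_q$ from Lemma \ref{degrees}. For each $i$ only finitely many $L_q^i$ are nonzero, so (LF) holds and we obtain a complex $L$. Each $L[q]$ is bounded, and it is contractible because $E(Q(q,-))=0$. So we are in situation (T). Let $F=F_L$, with right adjoint $G$. The values of $F$ are complexes of free diagrams, and $F$ induces $E$ on lattices.

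\step{2} \emph{For every complex $Y$ of $\Gamma$-diagrams, $\varepsilon_Y:FGY\to Y$ is an objectwise homotopy equivalence.}
By Proposition \ref{ff}, $F$ is fully faithful. So the cone $Z$ of $\varepsilon_Y$ satisfies $GZ=0$ in $\K_Q(\B)$. For $P\in\cS'$, let $\hom^\bullet_\Gamma(P,Z)$ be the total complex of the objects $\hom_\Gamma(P^i,Z^j)$. It is a complex over $\B$, since $P$ is bounded.

The complexes $I(q)=\hom^\bullet_\Gamma(L[q],Z)$ form a complex $I$ of $Q$-diagrams. It is objectwise contractible, and its diagram of $0$-cocycles is $GZ$. Since $L^i[q]=\bigoplus_pL^i_p\otimes Q(q,p)$, its terms are the free diagrams
\[I^n=\bigoplus_pQ(-,p)^*\otimes\hom^n_\Gamma(L_p,Z).\]
So $I$ is a shifted complete resolution of $GZ$, and therefore contractible. Hence
\[\tp_{\nu^{-1}p}I=\hom^\bullet_\Gamma(L_p,Z)\]
is contractible for every $p$. The $L_p$ generate $H^0\cS'$, so $Z(r)=\hom^\bullet_\Gamma(\Gamma(r,-),Z)$ is contractible for every $r$.

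\step{3} \emph{A bimodule resolution.}
Let $\B_0$ be the idempotent completion of $\add\Gamma$, and view the inclusion $\iota_\Gamma\in\Fun(\Gamma,\B_0)$ as a complex in degree $0$. By Lemma \ref{adj}, $V=FG\iota_\Gamma$ is a bounded complex over $\Fr_\Gamma(\B_0)$. By Step 2, $V\to\iota_\Gamma$ is an objectwise homotopy equivalence. Thus the bimodule $\Gamma$ is quasi-isomorphic to a bounded complex of finitely generated projective bimodules. This proves the last assertion of the theorem.

\step{4} \emph{Every complex $Y$ over $\Fr_\Gamma(\B)$ lies in the triangulated subcategory generated by the complexes $\Gamma(r,-)\otimes C$, where $C$ is a summand of a finite sum of complexes $Y(s)$.}
Extend each $Y^j$ to a functor $\B_0\to\B$, and let $\widetilde Y$ be the total complex of the diagrams $Y^j_*V^i$. The finite filtration by $i$ shows that $\widetilde Y$ lies in the stated subcategory.

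The cone of $\widetilde Y\to Y$ is the total complex of a double complex whose $j$-th row is the cone of $Y^j_*V\to Y^j$. This row is a bounded, objectwise contractible complex of free diagrams. It is contractible: we have $\Hom(\Gamma(r,-)\otimes B,-)=\Hom(B,(-)(r))$, so the row receives no nonzero morphism in the homotopy category from any shift of its own terms. Let $h$ be a row-wise contraction, and let $d$ be the total differential. Then $dh+hd=1+\delta$ with $\delta$ of bidegree $(-1,1)$. The rows are uniformly bounded, so $\delta$ is nilpotent and the total complex is contractible. Hence $\widetilde Y\simeq Y$.

\step{5} \emph{The theorem for idempotent complete $\B$.}
By Step 4, an objectwise contractible complex of free diagrams is contractible. By Step 2, $\varepsilon_Y$ is therefore invertible for $Y\in\K(\Fr_\Gamma(\B))$. So $F:\K_Q(\B)\to\K(\Fr_\Gamma(\B))$ is an equivalence with quasi-inverse $G$.

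We have $F(X)^i=\bigoplus_qL_q^i\otimes X(q)$, so $F$ preserves each condition $\sharp$ by Lemma \ref{degrees}. Let $Y$ be bounded above. By Lemma \ref{degrees}, the objects $p$ with $L^i_p\neq0\neq Y^i$ for some $i$ lie in $\bigcup_{n\le0}\nu^nZ_0$ for a finite set $Z_0$. We have $G(Y)(q)=0$ unless $Q(q,p)\ne0$ for such a $p$. So $GY\in\K^-_Q(\B)$. The cases $+$ and $\bb$ are proved in the same way.

\step{6} \emph{The theorem for arbitrary $\B$.}
Let $\overline\B$ be the idempotent completion. By \eqref{std}, $\K_Q(\B)$ is a full subcategory of $\K_Q(\overline\B)$. So $F:\K^\sharp_Q(\B)\to\K^\sharp(\Fr_\Gamma(\B))$ is fully faithful. Let $Y$ be an object of the target.

The cocycles of the bounded contractible complex $L[q]$ become free after adding free lattices. Hence $L[q]\oplus D\simeq D'$, where $D$ and $D'$ are finite sums of discs on modules $\Gamma(r,-)$. Applying $\hom_R(-,Y)$, we find $B_q\in\B$ such that $G(Y)(q)\oplus B_q$ is isomorphic to an object of $\B$. Take $B_q=0$ when $G(Y)(q)=0$. Then
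\[X=GY\oplus\bigoplus_qQ(q,-)\otimes B_q\]
is isomorphic to a diagram in $\B$, it satisfies the condition $\sharp$, and $FX\simeq Y$.
\end{proof}

\section{Derived categories and polygons of recollements}\label{s6}

Let $\B$ be idempotent complete. For $P\in\cS_Q$, the functor $\hom_Q(P,-)$ from $\C_Q(\B)$ to complexes over $\B$ is exact. It sends $Q(-,q)^*\otimes B$ to the contractible complex $P(q)^*\otimes B$. So it induces a triangle functor $\K_Q(\B)\to\K(\B)$.

\begin{defn}
Let $\cN\subset\K(\B)$ be a triangulated subcategory closed under isomorphisms. We put
\begin{align*}
\cN_Q&=\{X\in\K_Q(\B)\mid\hom_Q(P,X)\in\cN\text{ for all }P\in\cS_Q\},\\
\cN_\Gamma&=\{Y\in\K(\Fun(\Gamma,\B))\mid Y(r)\in\cN\text{ for all }r\in\Gamma\}.
\end{align*}
If $\B=\mathcal E$ is exact and $\cN$ consists of the acyclic complexes, we put $\D_Q(\mathcal E)=\K_Q(\mathcal E)/\cN_Q$.
\end{defn}

It suffices to test the condition defining $\cN_Q$ on generators of $H^0\cS_Q$. For $\mathcal E=\operatorname{Mod}A$, the filtration of lattices by stalks shows that $X\in\cN_Q$ if and only if $\operatorname{Ext}^1_Q(S_q,X)=0$ for all $q$. When $\rr$ is nilpotent, these are the exact objects of \cite[Theorem 7.1]{HJ}, and $\D_Q(\mathcal E)$ is the category $\D_Q(A)$ by \cite[Theorem D]{SV}.

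\begin{thm}\label{derived}
Let $\B$ and $\cN$ be as above, and let $\mathcal E$ be an idempotent complete exact category.
\begin{enumerate}
\item Under the conditions of Theorem \ref{morita}, there is a triangle equivalence $\K_Q(\B)/\cN_Q\simeq\K_{Q'}(\B)/\cN_{Q'}$. In particular $\D_Q(\mathcal E)\simeq\D_{Q'}(\mathcal E)$.
\item Under the conditions of Theorem \ref{main}, there is a triangle equivalence $\K_Q(\B)/\cN_Q\simeq\K(\Fun(\Gamma,\B))/\cN_\Gamma$. In particular $\D_Q(\mathcal E)\simeq\D(\Fun(\Gamma,\mathcal E))$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We have $\hom_Q(P,GY)\simeq\hom_{Q'}(FP,Y)$, and every object of $\cS_{Q'}$ is homotopy equivalent to some $FP$. So the equivalence $G$ identifies $\cN_{Q'}$ with $\cN_Q$.

(2) The complex $L(r)$ over $\add Q$ is dual to a complex $P_r$ of free lattices, and $\hom_Q(P_r,X)=F(X)(r)$. Taking for $X$ the projective lattices $Q(-,q)^*$ shows that $P_r\in\cS_Q$. For lattices $X$ we have, functorially,
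\[H^0\hom_Q(P_r,X)\simeq\Hom(E^{-1}\Gamma(r,-),X).\]
By \eqref{tate} and Yoneda's lemma, $P_r$ corresponds to $E^{-1}\Gamma(r,-)$. So the $P_r$ generate $H^0\cS_Q$. Therefore $X\in\cN_Q$ if and only if $FX\in\cN_\Gamma$.

By Step 2 of Theorem \ref{main}, the cone of each counit lies in $\cN_\Gamma$. It follows that $G\cN_\Gamma\subset\cN_Q$. So $F$ and $G$ descend to the quotients, where the unit and counit are invertible. Finally, a complex over $\Fun(\Gamma,\mathcal E)$ is acyclic for the objectwise exact structure if and only if it is objectwise acyclic.
\end{proof}

Recall from \cite{IKM1} that triangulated subcategories $(\mathcal U,\mathcal V)$ form a \emph{stable $t$-structure} if $\Hom(\mathcal U,\mathcal V)=0$ and every object lies in the class $\mathcal U*\mathcal V$ of extensions. An \emph{$l$-gon of recollements} is a cyclic sequence of $l$ subcategories in which each consecutive pair is a stable $t$-structure.

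\begin{cor}
Under the conditions of Theorem \ref{main}, every $l$-gon of recollements in $\K^\bb_Q(k)$ induces an $l$-gon of recollements in $\K_Q(\B)$, for every additive category $\B$.
\end{cor}

\begin{proof}
We work in $\K(\Fr_\Gamma(\B))$. This category does not change under idempotent completion of $\B$. Indeed, one can add discs to a complex over $\Fr_\Gamma(\overline\B)$, starting in degree $0$ and proceeding in both directions, so that every term lies in $\Fr_\Gamma(\B)$. So we may assume that $\B$ is idempotent complete.

For $\mathcal U\subset\K^\bb(\Fr_\Gamma(k))$, let $\mathcal U^\B$ be the triangulated subcategory generated by the complexes $U\otimes C$ with $U\in\mathcal U$ and $C\in\K(\B)$. Let $(\mathcal U,\mathcal V)$ be a stable $t$-structure. For $U\in\mathcal U$ and $V\in\mathcal V$, the complex $\Hom^\bullet(U,V)$ of free $k$-modules is bounded and acyclic, hence contractible. Thus
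\[\Hom(U\otimes C,V\otimes C')=\Hom(C,\Hom^\bullet(U,V)\otimes C')=0.\]
So $\Hom(\mathcal U^\B,\mathcal V^\B)=0$, and $\mathcal U^\B*\mathcal V^\B$ is a triangulated subcategory by \cite[Lemma 3.2]{IKM1}. It contains every $\Gamma(r,-)\otimes C$, so it is the whole category by Step 4 of Theorem \ref{main}.
\end{proof}

\begin{exmp}
Let $k=\mathbb Z$, and let $Q$ be the shape of $N$-complexes. Its objects are the integers, $Q(p,q)=\mathbb Z$ for $0\le q-p<N$ and $Q(p,q)=0$ otherwise, and $\nu q=q+N-1$. Then $\K^\sharp_Q(\B)=\K^\sharp_N(\B)$.

For $1\le r\le N-1$, let $T_r$ be the quotient of $Q(r,-)$ supported on $[r,N-1]$. It has a complete resolution $P$ for which $\hom_Q(P,X)$ is
\[\cdots\to X^{r-N}\to X^0\to X^r\to X^N\to X^{r+N}\to\cdots,\]
with $X^r$ in degree $0$. For $X=T_s$ only the term $X^r$ can be nonzero. The $T_r$ generate the stalks $S_1,\dots,S_{N-1}$. Any $N-1$ consecutive stalks generate the next stalk on either side, by means of a free lattice. So the $T_r$ form a tilting family of type $A_{N-1}$, the path category of $1\to\cdots\to N-1$.

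Since $\Fr_{A_{N-1}}(\B)=\Mor^{\mathrm{sm}}_{N-1}(\B)$, Theorem \ref{main} gives \eqref{ikm}. For an abelian category $\mathcal A$, the displayed complexes and their translates compute the homologies of an $N$-complex. So Theorem \ref{derived} gives $\D_N(\mathcal A)\simeq\D(\Mor_{N-1}(\mathcal A))$ with no hypothesis on $\mathcal A$.
\end{exmp}

\begin{exmp}
Let $k$ be an algebraically closed field.

(1) Let $\Gamma$ be a basic finite dimensional algebra of finite global dimension, viewed as a finite category. Its repetitive category $\widehat\Gamma$ is a shape, and $\K^\bb_{\widehat\Gamma}(k)\simeq\K^\bb(\operatorname{proj}\Gamma)$ by Happel's theorem \cite{Ha}. Hence $\K_{\widehat\Gamma}(\B)\simeq\K(\Fr_\Gamma(\B))$ for every additive $\B$. Together with the last assertion of Theorem \ref{main}, this shows that the basic algebras occurring in that theorem are exactly those of finite global dimension.

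(2) Let $\Lambda$ be a non-negatively graded finite dimensional self-injective algebra such that $\Lambda_0$ has finite global dimension. Its indecomposable graded projective modules form a shape $Q$, and $\K^\bb_Q(k)$ has a tilting object by \cite{Ya}. So Theorems \ref{main} and \ref{derived} apply. The case $\mathcal E=\operatorname{Mod}A$ is \cite[Theorem A]{GHJS}.
\end{exmp}

\section{Appendix}

We prove the two facts on dg categories used in Section \ref{s3}. By \cite{Ta}, small dg categories form a model category in which the weak equivalences are the quasi-equivalences and every object is fibrant. The fibrations are the dg functors that are surjective on morphism complexes and lift isomorphisms in $H^0$.

\begin{lem}\label{roof}
Let $\cS$ and $\cS'$ be quasi-equivalent small dg categories. Then there are quasi-equivalences $\pi:\cC\to\cS$ and $\pi':\cC\to\cS'$ with the following properties.
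\begin{enumerate}
\item $\pi$ is surjective on morphism complexes.
\item If $U\in\cS$ and $L\in\cS'$ satisfy $L\simeq H^0\pi'(H^0\pi)^{-1}(U)$, then there is $C\in\cC$ with $\pi C=U$ and $\pi'C=L$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cC_0\to\cS$ be a cofibrant replacement. Since $\cS'$ is fibrant, there is a quasi-equivalence $\cC_0\to\cS'$. Factor $\cC_0\to\cS\times\cS'$ as a quasi-equivalence $\cC_0\to\cC$ followed by a fibration $(\pi,\pi')$. Then (1) holds. In (2), the pair $(U,L)$ is isomorphic in $H^0$ to an object in the image of $(\pi,\pi')$. So it is itself in the image.
\end{proof}

The second fact is the usual lifting of Maurer--Cartan elements along a nilpotent filtration; compare \cite{GM}.

\begin{lem}\label{lift}
Let $\pi:\cC\to\cS$ be a quasi-equivalence that is surjective on morphism complexes, and let $C_q\in\cC$ for $q\in Q$. Then every $Q$-family $(\pi C_q,\xi)$ lifts to a $Q$-family $(C_q,\tilde\xi)$.
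\end{lem}

\begin{proof}
The kernels $J(C_p,C_q)$ of $\pi$ on morphism complexes are acyclic. Let $\rr_n(p,q)$ be the saturation of $\rr^n(p,q)$ in $Q(p,q)$. Then $\rr_1=\rr$ and $\rr_m\rr_n\subset\rr_{m+n}$. Each $\rr_n(p,q)/\rr_{n+1}(p,q)$ is free, and $\rr_n(p,q)=0$ for large $n$. Put
\[J_n=\prod_{p,q}J(C_p,C_q)\otimes\rr_n(p,q).\]
Each $J_n/J_{n+1}$ is acyclic.

Choose any lift $\xi_1$ of $\xi$ with entries in $\rr$. Suppose that $\xi_n$ is such a lift and that $\kappa=d\xi_n+\xi_n^2$ lies in $J_n$, which holds for $n=1$. Then $d\kappa=\kappa\xi_n-\xi_n\kappa\in J_{n+1}$. So $\kappa\equiv d\beta$ modulo $J_{n+1}$ for some $\beta\in J_n$ of degree $1$. The lift $\xi_{n+1}=\xi_n-\beta$ satisfies $d\xi_{n+1}+\xi_{n+1}^2\in J_{n+1}$. Each entry of $\xi_n$ is eventually constant, and the limit is the required $\tilde\xi$.
\end{proof}

\begin{thebibliography}{GHJS}

\bibitem[BHN]{BHN} P. Bahiraei, R. Hafezi, A. Nematbakhsh, Homotopy category of $N$-complexes of projective modules, J. Pure Appl. Algebra 220 (2016), 2414--2433.

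\bibitem[BK]{BK} A. I. Bondal, M. M. Kapranov, Enhanced triangulated categories, Math. USSR-Sb. 70 (1991), 93--107.

\bibitem[Br]{Br} M. Brou\'e, Equivalences of blocks of group algebras, in: Finite dimensional algebras and related topics, Kluwer, 1994, 1--26.

\bibitem[Da]{Da} G. Dalezios, On singular equivalences of Morita type with level and Gorenstein algebras, arXiv:2001.05749.

\bibitem[GHJS]{GHJS} S. Gratz, H. Holm, P. J{\o}rgensen, G. Stevenson, Tilting in $Q$-shaped derived categories, arXiv:2411.11412.

\bibitem[GM]{GM} W. M. Goldman, J. J. Millson, The deformation theory of representations of fundamental groups of compact K\"ahler manifolds, Publ. Math. IH\'ES 67 (1988), 43--96.

\bibitem[Ha]{Ha} D. Happel, Triangulated categories in the representation theory of finite dimensional algebras, London Math. Soc. Lecture Note Ser. 119, Cambridge Univ. Press, 1988.

\bibitem[HJ]{HJ} H. Holm, P. J{\o}rgensen, The $Q$-shaped derived category of a ring, J. London Math. Soc. 106 (2022), 3263--3316.

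\bibitem[IKM1]{IKM1} O. Iyama, K. Kato, J. Miyachi, Polygon of recollements and $N$-complexes, arXiv:1603.06056.

\bibitem[IKM2]{IKM2} O. Iyama, K. Kato, J. Miyachi, Derived categories of $N$-complexes, J. London Math. Soc. 96 (2017), 687--716.

\bibitem[Ja]{Ja} G. Jasso, $Q$-shaped derived categories as derived categories of differential graded bimodules, arXiv:2501.08255.

\bibitem[Ke]{Ke} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem[KMY]{KMY} Y. Kimura, H. Minamoto, K. Yamaura, Tilting theory for finite dimensional $1$-Iwanaga-Gorenstein algebras, arXiv:2210.06211.

\bibitem[Od]{Od} S. Odaba\c{s}\i, Homotopy in enriched functor categories: Frobenius exact structures and weak Serre functors, arXiv:2610.40746.

\bibitem[Ri]{Ri} J. Rickard, Some recent advances in modular representation theory, in: Algebras and modules I, CMS Conf. Proc. 23, Amer. Math. Soc., 1998, 157--178.

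\bibitem[SV]{SV} A. Slaftsos, J. Vit\'oria, Relative $Q$-shaped homological algebra, arXiv:2602.22986.

\bibitem[Ta]{Ta} G. Tabuada, Une structure de cat\'egorie de mod\`eles de Quillen sur la cat\'egorie des dg-cat\'egories, C. R. Math. Acad. Sci. Paris 340 (2005), 15--19.

\bibitem[Ya]{Ya} K. Yamaura, Realizing stable categories as derived categories, Adv. Math. 248 (2013), 784--819.

\end{thebibliography}

\end{document}
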